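\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\title{Noncolliding Macdonald Walks Sum to One:\\ a Proof by One Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Petrov's noncolliding Macdonald walks form a Markov chain of $m$ particles on
$\mathbb{Z}_{\ge0}$ with two parameters $(q,t)$ and an absorbing wall. The fact
that the transition probabilities sum to one was originally deduced from the
branching rule for Macdonald polynomials, in a limit where the number of
variables goes to infinity. We give a short direct proof which uses only the
Vandermonde determinant. After a change of variables, the transition
probabilities become the terms in the row expansion of one $m\times m$
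determinant, divided by a Vandermonde determinant. The two matrices differ by a
unitriangular factor.

\medskip\noindent
\emph{Key words:} noncolliding random walks; Macdonald parameters; Vandermonde
determinant

\smallskip\noindent
\emph{2020 Mathematics Subject Classification:} 60J10; 05E05; 05A30
\end{abstract}

\section{Introduction}

\subsection{Overview}

Random walks conditioned never to collide \cite{KOR} are discrete counterparts of
the Dyson Brownian motion \cite{Dyson}. Their transition probabilities are given
by explicit products, and it takes a summation identity to see that these
products add up to one. For deformed models, such identities usually come from
the theory of symmetric functions.

Petrov \cite{Petrov} introduced a model $\Upsilon_m$ of this kind which depends
on the Macdonald parameters $(q,t)$ and has an absorbing wall at zero. Its
normalization is Theorem~1.1 of that paper. The proof there starts from the
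branching rule, the Pieri coefficients, and the principal specialization formula
for Macdonald polynomials in $N$ variables. It then computes the $N\to\infty$
limits of four groups of factors, one of them with the help of an identity for
$(q,t)$-hook products. For $t=q$, Petrov and Tikhonov \cite{PT} later obtained
the same chain from independent walks, through a limit of Karlin--McGregor
determinants.

The goal of this note is to prove the normalization for all $(q,t)$ with no
symmetric polynomials and no limit transition. The point is that in the
coordinates
\begin{equation}\label{eq:u}
	u_i\coloneqq q^{m-i}\,t^{x_i-m+i},\qquad i=1,\dots,m,
\end{equation}
where $x_i$ are the particle positions, the parameter $t$ and all infinite
products disappear from the transition probabilities. What remains is summed by
the multilinearity of the determinant.

The ingredients of this argument have appeared before in other settings.
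\begin{itemize}\itemsep=0pt
	\item The summation that we arrive at (Lemma~\ref{lem:sum}) is a special case
	of an identity of Kirillov and Noumi \cite[formulas~(3.9) and (4.23)]{KN}, who
	also obtain it from a determinant. The device is the one behind the
	determinantal form of Macdonald's difference operators
	\cite[Chapter~VI.3]{Macdonald}. The summation is also contained in the
	difference equations of Knop \cite{Knop} and Sahi \cite{Sahi}, in the form
	given by Okounkov \cite{Okounkov}.
	\item Writing a transition probability as a ratio of Vandermonde products
	times one-particle weights is the general framework of Gorin and Huang
	\cite{GH}, which covers Macdonald processes.
\end{itemize}
The contribution of this note is to recognize $\Upsilon_m$ as the summand of
Lemma~\ref{lem:sum}. We have not found this observation, or the resulting proof,
in the literature. None of the cited results is assumed in the proof.

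\subsection{The walks and their normalization}

Fix $q,t\in(0,1)$ and $m\ge1$. Write $(a;t)_\infty=\prod_{k\ge0}(1-at^k)$, and let
$\mathbb{W}_m$ be the set of integer vectors $\vec x=(x_1>\dots>x_m\ge0)$. Put
\begin{equation}\label{eq:V}
	V_{t,q}(\vec x)\coloneqq\prod_{1\le i<j\le m}
	\frac{\big(q^{j-i-1}t^{x_i-x_j+i-j+1};t\big)_\infty}
	{\big(q^{j-i}t^{x_i-x_j+i-j+1};t\big)_\infty}.
\end{equation}
In one step of the chain, every particle either stays or jumps to the left
by~$1$. For $\vec x,\vec y\in\mathbb{W}_m$ with $y_i-x_i\in\{-1,0\}$ for all $i$,
the weight of the step $\vec x\to\vec y$ is defined in \cite{Petrov} as
\begin{equation}\label{eq:Upsilon}
\begin{split}
	\Upsilon_m(\vec x,\vec y)\coloneqq{}&
	t^{-\binom m2}\,\frac{V_{t,q}(\vec y)}{V_{t,q}(\vec x)}
	\prod_{\substack{1\le i<j\le m\\ y_i=x_i,\ y_j=x_j-1}}
	\frac{\big(1-q^{j-i-1}t^{x_i-x_j+i-j+1}\big)\big(1-q^{j-i+1}t^{x_i-x_j+i-j}\big)}
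	{\big(1-q^{j-i}t^{x_i-x_j+i-j+1}\big)\big(1-q^{j-i}t^{x_i-x_j+i-j}\big)}
	\\
	&\times\prod_{i\colon y_i=x_i}t^{x_i}
	\prod_{i\colon y_i=x_i-1}\big(t^{m-i}-q^{m-i}t^{x_i}\big).
\end{split}
\end{equation}

\begin{Theorem}[{Petrov \cite[Theorem~1.1]{Petrov}}]\label{thm:main}
	For every $\vec x\in\mathbb{W}_m$,
	\begin{equation*}
		\sum_{\substack{\vec y\in\mathbb{W}_m\\ y_i-x_i\in\{-1,0\}\text{ for all }i}}
		\Upsilon_m(\vec x,\vec y)=1.
	\end{equation*}
\end{Theorem}

\subsection{Outline}

Section~\ref{sec:sum} proves the determinant summation.
Section~\ref{sec:proof} matches its terms with \eqref{eq:Upsilon}, which gives
Theorem~\ref{thm:main}. Section~\ref{sec:related} is not needed for the proof. It
treats the case $t=q$ and makes the relation to \cite{KN,Okounkov} precise.

\section{A Vandermonde summation}\label{sec:sum}

Let
$\Delta(u_1,\dots,u_m)\coloneqq\prod_{i<j}(u_j-u_i)=\det\big[u_i^{k-1}\big]_{i,k=1}^m$.
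For distinct numbers $u_1,\dots,u_m$ and $s\in\{0,1\}^m$, define
\begin{equation}\label{eq:W}
	W(s)\coloneqq
	\frac{\Delta(q^{s_1}u_1,\dots,q^{s_m}u_m)}{\Delta(u_1,\dots,u_m)}
	\prod_{i=1}^m w_{s_i}(u_i),
	\qquad w_0(u)\coloneqq1-u,\quad w_1(u)\coloneqq q^{1-m}u.
\end{equation}

\begin{Lemma}\label{lem:sum}
	We have $\sum_{s\in\{0,1\}^m}W(s)=1$.
\end{Lemma}

\begin{proof}
	Since the determinant is linear in each row,
	\begin{align*}
		\Delta(u_1,\dots,u_m)\sum_{s}W(s)
		&=\det\big[w_0(u_i)\,u_i^{k-1}+w_1(u_i)\,(qu_i)^{k-1}\big]_{i,k=1}^m\\
		&=\det\big[u_i^{k-1}+(q^{k-m}-1)\,u_i^{k}\big]_{i,k=1}^m.
	\end{align*}
	The coefficient $q^{k-m}-1$ vanishes at $k=m$. So the last matrix is the
	Vandermonde matrix with a multiple of column $k+1$ added to column $k$, for
	$k=1,\dots,m-1$. Its determinant is therefore $\Delta(u_1,\dots,u_m)$.
\end{proof}

\section{From the summation to the walks}\label{sec:proof}

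\subsection{Setup}

Fix $\vec x\in\mathbb{W}_m$ and define $u_i$ by \eqref{eq:u}. Then
\begin{equation}\label{eq:order}
	u_i/u_{i+1}=q\,t^{x_i-x_{i+1}-1}\le q,\qquad u_m=t^{x_m}\le1,
\end{equation}
so the $u_i$ are positive and distinct. Encode a step $\vec x\to\vec y$ by
$s_i\coloneqq y_i-x_i+1$. Thus $s_i=1$ if the $i$-th particle stays, and $s_i=0$
if it jumps. We will show that
\begin{equation}\label{eq:match}
	\Upsilon_m(\vec x,\vec y)=W(s).
\end{equation}

\subsection{Two-particle factors}

Fix $i<j$, and let $z\coloneqq u_i/u_j=q^{j-i}t^{x_i-x_j+i-j}\in(0,q]$. The
$(i,j)$ factor of $V_{t,q}(\vec x)$ is
$g(z)\coloneqq(tz/q;t)_\infty/(tz;t)_\infty>0$, and that of $V_{t,q}(\vec y)$ is
$g(t^{s_i-s_j}z)$. The product over $i<j$ written out in \eqref{eq:Upsilon}
supplies one more factor when $(s_i,s_j)=(1,0)$. By
$(a;t)_\infty=(1-a)(at;t)_\infty$, the total contribution of the pair $(i,j)$ to
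\eqref{eq:Upsilon} is
\begin{alignat*}{2}
	&1, &\qquad&\text{if }s_i=s_j,\\
	&\frac{g(z/t)}{g(z)}=\frac{1-z/q}{1-z}, &&\text{if }(s_i,s_j)=(0,1),\\
	&\frac{g(tz)}{g(z)}\cdot\frac{(1-tz/q)(1-qz)}{(1-tz)(1-z)}=\frac{1-qz}{1-z},
	&&\text{if }(s_i,s_j)=(1,0).
\end{alignat*}
In every case this equals
\begin{equation*}
	\frac{1-q^{s_i-s_j}z}{1-z}=q^{-s_j}\,\frac{q^{s_j}u_j-q^{s_i}u_i}{u_j-u_i}.
\end{equation*}
Multiplying over $i<j$, we get the ratio of Vandermonde determinants in
\eqref{eq:W}, times $\prod_{j=1}^m q^{(1-j)s_j}$.

\subsection{One-particle factors}

Distribute this power of $q$ and the prefactor
$t^{-\binom m2}=\prod_{i=1}^m t^{i-m}$ among the particles. Together with the
second line of \eqref{eq:Upsilon}, the $i$-th particle then contributes
\begin{alignat*}{2}
	&t^{i-m}\big(t^{m-i}-q^{m-i}t^{x_i}\big)=1-u_i, &\qquad&\text{if }s_i=0,\\
	&q^{1-i}\,t^{i-m}\,t^{x_i}=q^{1-m}u_i, &&\text{if }s_i=1.
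\end{alignat*}
This is $w_{s_i}(u_i)$, and \eqref{eq:match} follows.

\subsection{Final result}

A vector $s\in\{0,1\}^m$ can lead to $\vec y\notin\mathbb{W}_m$ in only two ways,
and in both of them $W(s)=0$:
\begin{itemize}\itemsep=0pt
	\item If $y_i=y_{i+1}$, then $x_i=x_{i+1}+1$ and $(s_i,s_{i+1})=(0,1)$. By
	\eqref{eq:order}, $u_i=qu_{i+1}$, so two arguments of $\Delta$ in the numerator
	of \eqref{eq:W} coincide.
	\item If $y_m=-1$, then $x_m=0$ and $s_m=0$, so $w_{s_m}(u_m)=w_0(1)=0$.
\end{itemize}
Hence, by \eqref{eq:match}, the sum in Theorem~\ref{thm:main} equals
$\sum_{s\in\{0,1\}^m}W(s)$, which is $1$ by Lemma~\ref{lem:sum}. This proves the
theorem.\qed

\medskip
The weights are also nonnegative, because \eqref{eq:order} gives $0<u_i\le1$ and
$q^{s_i}u_i\le q^{s_{i+1}}u_{i+1}$. Thus $\Upsilon_m$ is a Markov kernel on
$\mathbb{W}_m$.

\section{Degenerations and related formulas}\label{sec:related}

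\subsection{Schur degeneration}

For $t=q$ we have $u_i=q^{x_i}$ and $q^{s_i}u_i=q^{y_i+1}$, and \eqref{eq:match}
becomes the formula for the walks studied in \cite{PT}. Since $W$ involves $t$
only through the $u_i$, the general normalization is the same rational identity
as in the Schur case, evaluated at different points.

\subsection{Difference operators}

Formula numbers here refer to the arXiv versions. For the operator $K(a,v)$ of
Kirillov and Noumi, with their $n$, $t$, $x_i$ renamed $m$, $q$, $u_i$, formula
(4.23) of \cite{KN} reads
\begin{equation*}
	K(a,v)1=\sum_{r=0}^m v^r e_r(u_1,\dots,u_m)\prod_{k=1}^{r}\big(1-aq^{m-k}\big),
\end{equation*}
where $e_r$ are the elementary symmetric polynomials. Lemma~\ref{lem:sum} is the
case $a=q^{1-m}$, $v=-1$.

Next, let $I=\{i\colon s_i=0\}$ and $J=\{j\colon s_j=1\}$. Cancelling common
factors in \eqref{eq:W} gives
\begin{equation*}
	W(s)=q^{-\binom{|J|}2}\prod_{i\in I}(1-u_i)\prod_{j\in J}u_j
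	\prod_{i\in I,\,j\in J}\frac{u_j-u_i/q}{u_j-u_i}.
\end{equation*}
Up to the constant factor $q^{\binom m2}$, these are the coefficients of the
operator $D^*(0)$ of \cite[Section~3]{Okounkov}, taken with parameters
$(1/t,1/q)$ at the point $(t^{m-i-x_i})_{i=1}^m$. In this language,
Theorem~\ref{thm:main} is the eigenrelation \cite[formula~(3.2)]{Okounkov} for
the interpolation Macdonald polynomial $P^*_\varnothing=1$.

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{Dyson}
Dyson F.J., A Brownian-motion model for the eigenvalues of a random matrix,
\emph{J. Math. Phys.} \textbf{3} (1962), 1191--1198.

\bibitem{GH}
Gorin V., Huang J., Dynamical loop equation, arXiv:2205.15785.

\bibitem{KN}
Kirillov A.N., Noumi M., $q$-difference raising operators for Macdonald
polynomials and the integrality of transition coefficients, in Algebraic Methods
and $q$-Special Functions, \emph{CRM Proc. Lecture Notes}, Vol.~22, Amer. Math.
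Soc., Providence, RI, 1999, 227--243, arXiv:q-alg/9605005.

\bibitem{Knop}
Knop F., Symmetric and non-symmetric quantum Capelli polynomials,
\emph{Comment. Math. Helv.} \textbf{72} (1997), 84--100.

\bibitem{KOR}
K\"onig W., O'Connell N., Roch S., Non-colliding random walks, tandem queues, and
discrete orthogonal polynomial ensembles, \emph{Electron. J. Probab.} \textbf{7}
(2002), no.~5.

\bibitem{Macdonald}
Macdonald I.G., Symmetric functions and Hall polynomials, 2nd ed., Oxford
University Press, 1995.

\bibitem{Okounkov}
Okounkov A., Binomial formula for Macdonald polynomials and applications,
\emph{Math. Res. Lett.} \textbf{4} (1997), 533--553, arXiv:q-alg/9608021.

\bibitem{Petrov}
Petrov L., Noncolliding Macdonald walks with an absorbing wall, \emph{SIGMA}
\textbf{18} (2022), 079, 21~pages, arXiv:2204.09206.

\bibitem{PT}
Petrov L., Tikhonov M., Asymptotics of noncolliding $q$-exchangeable random
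walks, arXiv:2303.02380.

\bibitem{Sahi}
Sahi S., Interpolation, integrality, and a generalization of Macdonald's
polynomials, \emph{Int. Math. Res. Not.} \textbf{1996} (1996), 457--471.

\end{thebibliography}

\end{document}
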